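\documentclass[a4paper, 12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\overline{\lsp}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}

\title[Reconstructing graphs from the vacuum projection]{Reconstructing directed graphs from their Toeplitz algebras using the vacuum projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of both parts of the theorem of Brownlowe, Laca, Robertson
and Sims on reconstructing a finite directed graph from its Toeplitz algebra. Their analysis of KMS
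states is replaced by the observation that elements of degree $-1$ annihilate the vacuum
projection, so that every gauge-equivariant isomorphism preserves this projection. The proof also
shows exactly what the generalised gauge action remembers about a graph with sinks.
\end{abstract}

\maketitle

\section{Introduction}

By results of Katsoulis--Kribs \cite{KK} and Solel \cite{Solel}, a directed graph $E$ is determined
by its non-selfadjoint tensor algebra. Brownlowe, Laca, Robertson and Sims \cite{BLRS} took up the
same question for the Toeplitz $C^*$-algebra $\Tt C^*(E)$ of a finite graph. They found that the
algebra and its gauge action do not determine $E$, but proved that $E$ can be recovered if one is
also given the span $M_E$ of the vertex projections or, when there are no sinks, a generalised gauge
action of $\TT^{E^0}$. Their proof rests on the classification of KMS states in \cite{aHLRS,
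aHLRS3}. It locates the critical inverse temperature, and then finds a projection for each vertex
by maximising an extremal KMS state over the minimal projections of $\Tt C^*(E)$.

The statement about $M_E$ has since been reproved and generalised several times. Dor-On, Eilers and
Geffen \cite{DEG} deduce it for arbitrary graphs from a theorem on graded isomorphisms for
$C^*$-correspondences over algebras of compact operators. Bruce and Takeishi \cite{BT} obtain it
for countable graphs from the GNS representations of the extremal ground states. Frausino, Ng and
Sims \cite[Section~3]{FNS} recover the bimodule of a compact topological graph by multiplying the
first spectral subspace by a single projection, which they characterise using limits of KMS states.
For a finite graph, theirs is the \emph{vacuum projection}
\[
\Delta_E := 1 - \sum_{e \in E^1} t_e t_e^*.
\]
For the statement about generalised gauge actions, we know of no earlier proof but the original.

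Here we prove both statements directly from the defining relations. The main simplification is that
no states are needed to recognise $\Delta_E$. Since no path has length $-1$, we have $a\Delta_E =
0$ for every $a$ of degree $-1$, and it follows at once that gauge-equivariant isomorphisms preserve
vacuum projections (Lemma~\ref{lem:vacuum}). Each statement then reduces to one dimension count,
\eqref{eq:M} or~\eqref{eq:kappa}. We use no Hilbert modules and no uniqueness theorem, and the only
analysis is an integral over a torus. The counting ideas come from \cite{BLRS}:
Lemma~\ref{lem:basis} is a variant of \cite[Lemma~9]{BLRS}, proved here from scratch, and the device
of counting paths of length two and dividing by an out-degree is also theirs. Our version of that
count needs no auxiliary circle actions and no separate argument for loops.

\smallskip

\textbf{Conventions.} As in \cite{Raeburn}, a path in $E = (E^0, E^1, r, s)$ is a vertex or a word
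$\mu = \mu_1 \cdots \mu_n$ in the edges with $s(\mu_i) = r(\mu_{i+1})$. Its length is $|\mu|$, and
$E^*$ is the set of paths. We put $E^1 w = s^{-1}(w)$ and $vE^1 w = r^{-1}(v) \cap s^{-1}(w)$, and
call $w$ a sink if $E^1 w = \emptyset$. The algebra $\Tt C^*(E)$ of \cite{FR} is universal for
mutually orthogonal projections $q_v$ and partial isometries $t_e$ satisfying $t_e^* t_e = q_{s(e)}$
and $\sum_{r(e) = v} t_e t_e^* \le q_v$. Write $t_\mu = t_{\mu_1} \cdots t_{\mu_n}$ and $t_v = q_v$.
The relations give $t_e = q_{r(e)} t_e q_{s(e)}$, and $t_e^* t_f = 0$ for $e \ne f$. Reducing words
in the generators and their adjoints, we get
\begin{equation}\label{eq:span}
\Tt C^*(E) = \clsp\{t_\mu t_\nu^* : \mu, \nu \in E^*,\ s(\mu) = s(\nu)\}.
\end{equation}
For finite $E$ they also show that $\sum_v q_v = 1$, that $\Delta_E$ is a projection commuting with
each $q_v$, and that $t_e^* \Delta_E = 0$ for each edge $e$. In the path-space representation $\pi$
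on $\ell^2(E^*)$, the operator $\pi(q_v)$ projects onto $\clsp\{\delta_\mu : r(\mu) = v\}$, and
$\pi(t_e)\delta_\mu$ is $\delta_{e\mu}$ if $s(e) = r(\mu)$ and $0$ otherwise. We do not need to know
that $\pi$ is faithful. The gauge action $\gamma^E$ of $\TT$ fixes each $q_v$ and satisfies
$\gamma^E_z(t_e) = z t_e$.

\section{An example}

The following example, which is not used in the proof, explains why we work with $\Delta_E$. An
isomorphism that respects the generalised gauge actions of Definition~\ref{dfn:kappa} need not
respect the vertex projections, so the second part of the main theorem is not a formal consequence
of the first.

\begin{exm}
Let $E$ have two vertices $u$ and $v$, a loop $e$ at $u$, an edge $f$ from $u$ to $v$, and an edge
$g$ from $v$ to $u$. Since $s(e) = s(f)$, the element
\[
U := t_e t_f^* + t_f t_e^* + t_g t_g^* + \Delta_E
\]
is a self-adjoint unitary fixed by the generalised gauge action. So conjugation by $U$ commutes with
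that action. It sends $q_v = t_f t_f^* + q_v\Delta_E$ to $t_e t_e^* + q_v \Delta_E$. This element is
not in $\lsp\{q_u, q_v\}$, because its product with $q_u$ is $t_e t_e^*$, which is neither $0$ nor
$q_u$. On the other hand, $U \Delta_E U^* = \Delta_E$.
\end{exm}

\section{The main theorem}

We recall the terminology of \cite{BLRS}, and then state the theorem.

\begin{dfn}\label{dfn:kappa}
The \emph{generalised gauge action} $\kappa^E$ of $\TT^{E^0}$ on $\Tt C^*(E)$ fixes each $q_v$ and
satisfies $\kappa^E_z(t_e) = z_{s(e)} t_e$. An isomorphism $\rho : \Tt C^*(E) \to \Tt C^*(F)$
\emph{intertwines} $\kappa^E$ and $\kappa^F$ if, for some bijection $\varphi : E^0 \to F^0$,
\begin{equation}\label{eq:intertwine}
\rho \circ \kappa^E_z = \kappa^F_{z \circ \varphi^{-1}} \circ \rho \quad\text{for all } z \in \TT^{E^0}.
\end{equation}
\end{dfn}

\begin{thm}[{\cite[Theorem~3]{BLRS}}]\label{thm:main}
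For finite directed graphs $E$ and $F$, put $M_E := \lsp\{q_v : v \in E^0\}$ and $M_F := \lsp\{q_v
: v \in F^0\}$.
\begin{enumerate}
\item\label{it:M} We have $E \cong F$ if and only if some isomorphism $\rho : \Tt C^*(E) \to \Tt
    C^*(F)$ intertwines $\gamma^E$ and $\gamma^F$ and satisfies $\rho(M_E) = M_F$.
\item\label{it:kappa} If neither graph has a sink, then $E \cong F$ if and only if some isomorphism
    $\rho : \Tt C^*(E) \to \Tt C^*(F)$ intertwines $\kappa^E$ and $\kappa^F$.
\end{enumerate}
\end{thm}

A graph isomorphism relabels the generators, and so gives an isomorphism $\rho$ with all of these
properties. For the converses we must find a bijection $\varphi : E^0 \to F^0$ with $|vE^1w| =
|\varphi(v) F^1 \varphi(w)|$ for all $v, w$.

\begin{ntn}
If $\alpha$ is an action of a torus $G$ and $\chi$ is a character of $G$, the \emph{spectral
subspace} for $\chi$ is $\{a : \alpha_z(a) = \chi(z) a \text{ for all } z \in G\}$. For $n \in \ZZ$
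we write $\Tt C^*(E)_n$ for the spectral subspace of $\gamma^E$ for $z \mapsto z^n$. For $v \in E^0$
we write $\Tt C^*(E)_v$ for that of $\kappa^E$ for $z \mapsto z_v$. Both actions fix $\Delta_E$, and
if $|\mu| = n$ then
\begin{equation}\label{eq:degree}
\gamma^E_z(t_\mu) = z^n t_\mu \quad\text{and}\quad
\kappa^E_z(t_\mu) = z_{s(\mu_1)} \cdots z_{s(\mu_n)} t_\mu.
\end{equation}
\end{ntn}

\begin{lem}\label{lem:basis}
Let $E$ be a finite directed graph, and let $B$ be a spectral subspace of $\gamma^E$ or of
$\kappa^E$. Then the elements $t_\mu \Delta_E$, for $\mu \in E^*$ with $t_\mu \in B$, form a basis
of $B\Delta_E$. In particular, $\Tt C^*(E)_{-1} \Delta_E = \{0\}$.
\end{lem}
\begin{proof}
The $t_\mu \Delta_E$ are linearly independent, because $\pi(t_\mu \Delta_E)$ sends $\sum_{v \in E^0}
\delta_v$ to $\delta_\mu$. Let $b \in B$. Since $t_\nu^* \Delta_E = 0$ whenever $|\nu| \ge 1$,
equation~\eqref{eq:span} gives $b\Delta_E \in \clsp\{t_\mu \Delta_E : \mu \in E^*\}$. Now apply the
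contraction $a \mapsto \int_G \overline{\chi(z)} \alpha_z(a)\,dz$, where $\alpha$ and $\chi$ are the
action and character defining $B$. It fixes $b \Delta_E$, and by~\eqref{eq:degree} it fixes $t_\mu
\Delta_E$ if $t_\mu \in B$ and kills it otherwise. So $b \Delta_E \in \clsp\{t_\mu \Delta_E : t_\mu
\in B\}$. By~\eqref{eq:degree} again, these paths $\mu$ all have the same length. So there are
finitely many of them, and the closure is superfluous.
\end{proof}

The next lemma takes the place of the KMS theory.

\begin{lem}\label{lem:vacuum}
Let $E$ and $F$ be finite directed graphs. If an isomorphism $\rho : \Tt C^*(E) \to \Tt C^*(F)$
intertwines $\gamma^E$ and $\gamma^F$, then $\rho(\Delta_E) = \Delta_F$.
\end{lem}
\begin{proof}
Each $\rho(t_e^*)$ lies in $\Tt C^*(F)_{-1}$, so Lemma~\ref{lem:basis} gives
\[
\rho(\Delta_E)\Delta_F = \Delta_F - \sum_{e \in E^1} \rho(t_e)\rho(t_e^*)\Delta_F = \Delta_F.
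\]
That is, $\Delta_F \le \rho(\Delta_E)$. By symmetry $\Delta_E \le \rho^{-1}(\Delta_F)$, so equality
holds.
\end{proof}

It remains to count edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:M})]
By Lemma~\ref{lem:basis}, the $t_e \Delta_E$ with $e \in E^1$ form a basis of $\Tt C^*(E)_1
\Delta_E$. Since $q_v t_e \Delta_E q_w$ is $t_e \Delta_E$ if $e \in vE^1w$ and $0$ otherwise,
\begin{equation}\label{eq:M}
|vE^1w| = \dim\big(q_v\, \Tt C^*(E)_1\, \Delta_E\, q_w\big),
\end{equation}
and likewise for $F$. Let $\rho$ be as in~(\ref{it:M}). The vertex projections are the minimal
projections of $M_E$ and $M_F$, so $\rho(q_v) = q_{\varphi(v)}$ for a bijection $\varphi : E^0 \to
F^0$. Also $\rho(\Tt C^*(E)_1) = \Tt C^*(F)_1$, and $\rho(\Delta_E) = \Delta_F$ by
Lemma~\ref{lem:vacuum}. So~\eqref{eq:M} gives $|vE^1w| = |\varphi(v) F^1 \varphi(w)|$ for all $v,w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:kappa})]
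We claim that for every finite graph $E$ and all $v, w \in E^0$, equal or not,
\begin{equation}\label{eq:kappa}
\begin{split}
|E^1 w| &= \dim\big(\Tt C^*(E)_w\, \Delta_E\big),\\
|E^1 v| \cdot |vE^1w| &= \dim \lsp\big(\Tt C^*(E)_v\, \Tt C^*(E)_w\, \Delta_E\big).
\end{split}
\end{equation}
By Lemma~\ref{lem:basis}, the $t_f \Delta_E$ with $f \in E^1 w$ form a basis of $\Tt C^*(E)_w
\Delta_E$. This proves the first formula, and shows that $b\Delta_E = b \Delta_E q_w$ for $b \in \Tt
C^*(E)_w$. If also $a \in \Tt C^*(E)_v$, then Lemma~\ref{lem:basis} for the character $z \mapsto z_v
z_w$ writes $ab\Delta_E$ as a linear combination of elements $t_{ef}\Delta_E$, where $ef$ is a path
and $(s(e), s(f))$ is $(v,w)$ or $(w,v)$. Multiplying on the right by $q_w$ fixes $ab\Delta_E$, and
leaves only the terms with $e \in E^1 v$ and $f \in vE^1w$. These elements $t_e t_f \Delta_E$ are
linearly independent and belong to $\Tt C^*(E)_v \Tt C^*(E)_w \Delta_E$, which proves the second
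formula.

Now let $\rho$ and $\varphi$ satisfy~\eqref{eq:intertwine}, so that $\rho(\Tt C^*(E)_v) = \Tt
C^*(F)_{\varphi(v)}$ for all $v$. Taking $z$ constant shows that $\rho$ intertwines the gauge
actions, so $\rho(\Delta_E) = \Delta_F$ by Lemma~\ref{lem:vacuum}. Comparing~\eqref{eq:kappa} for
$E$ and for $F$, and cancelling $|E^1 v|$ when it is nonzero, we find that for all $v, w \in E^0$,
\begin{equation}\label{eq:data}
\begin{split}
|E^1 w| &= |F^1 \varphi(w)|, \quad\text{and}\\
|vE^1w| &= |\varphi(v) F^1 \varphi(w)| \quad\text{if $v$ is not a sink.}
\end{split}
\end{equation}
Since $E$ has no sinks, $E \cong F$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We finish by looking at its two hypotheses,
finiteness and the absence of sinks.

\begin{rmk}
The same idea gives the extension of part~(\ref{it:M}) to countable graphs, due to \cite{DEG} and
\cite{BT}. In place of $\Delta_E$, use the closed left ideal $L$ generated by $\Tt C^*(E)_{-1}$,
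which every gauge-equivariant isomorphism preserves. Applying the integral in
Lemma~\ref{lem:basis} to~\eqref{eq:span} shows that $\Tt C^*(E)_n = \clsp\{t_\mu t_\nu^* : |\mu| -
|\nu| = n\}$. Hence $\pi(L)\delta_w = \{0\}$ for each vertex $w$, while $L$ contains every $t_\mu
t_\nu^*$ with $|\nu| \ge 1$. So the classes $t_e + L$ with $e \in vE^1w$ are linearly independent,
and span a dense subspace of the image of $q_v \Tt C^*(E)_1 q_w$ in $\Tt C^*(E)/L$. This image
therefore has dimension $|vE^1w| \in \{0, 1, \dots, \infty\}$, and we conclude as before.
\end{rmk}

Only the last sentence of the proof of part~(\ref{it:kappa}) used the absence of sinks. An example
with two sinks, credited in \cite[Example~11]{BLRS} to Abrams and to Eilers, shows that this
hypothesis cannot simply be dropped. Carrying out their construction in general shows
that~\eqref{eq:data} is all that the generalised gauge action remembers.

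\begin{cor}
Let $E$ and $F$ be finite directed graphs. Some isomorphism $\Tt C^*(E) \to \Tt C^*(F)$ intertwines
$\kappa^E$ and $\kappa^F$ if and only if some bijection $\varphi : E^0 \to F^0$
satisfies~\eqref{eq:data}. In particular, Theorem~\ref{thm:main}(\ref{it:kappa}) remains true for
graphs with at most one sink.
\end{cor}
\begin{proof}
We have proved that~\eqref{eq:data} is necessary. If it holds, we can identify $E^0$ with $F^0$ and
$E^1$ with $F^1$ so that the source maps agree, and the ranges $r_E(e)$ and $r_F(e)$ agree unless
both are sinks. The projections
\[
Q_v := q_v \Delta_F + \sum_{r_E(e) = v} t_e t_e^* \in \Tt C^*(F)
\]
are mutually orthogonal, and $Q_v = q_v$ if $v$ is not a sink. So $t_e^* t_e = Q_{s(e)}$, and there
is a homomorphism $\rho : \Tt C^*(E) \to \Tt C^*(F)$ with $\rho(q_v) = Q_v$ and $\rho(t_e) = t_e$.
It intertwines $\kappa^E$ and $\kappa^F$, and $\rho(q_v\Delta_E) = q_v \Delta_F$. The $t_e$ and the
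$q_v\Delta_E$ generate $\Tt C^*(E)$, so exchanging the roles of $E$ and $F$ gives an inverse for
$\rho$.

Finally, if $u$ is the only sink of $E$, then $|uE^1w| = |E^1w| - \sum_{v \ne u} |vE^1w|$ for all
$w$, so~\eqref{eq:data} forces $E \cong F$.
\end{proof}

\end{document}
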